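# A one-dimensional proof of the Wu–Xin comparison theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hessian and Laplacian comparison theorems of Wu and Xin for Finsler manifolds. Let $A$ be the shape operator of the distance spheres. If $Y'=\frac12AY$ along a radial geodesic, then $f=|Y|^2$ solves the scalar Jacobi equation $f''+Kf=0$ exactly. Both Hessian inequalities then follow from the sign of one Wronskian. The same Wronskian gives the three Laplacian comparison theorems, one of them in a stronger, sharp form. We also derive the volume, eigenvalue and fundamental group theorems.

## 1. Introduction

### The theorem

Let $(M,F)$ be a Finsler manifold of dimension $n\ge2$, not necessarily reversible, with a smooth volume form $d\mu$. Fix $p\in M$. Put $r=d_F(p,\cdot)$ and $I_p=\{w\in T_pM:F(w)=1\}$.

Call $q=\exp_p(\ell v)$, with $v\in I_p$ and $\ell>0$, *regular* if geodesic polar coordinates reach it. That is, for some $\varepsilon>0$ and some neighbourhood $\mathcal V$ of $v$ in $I_p$, the map $(t,w)\mapsto\exp_p(tw)$ is a diffeomorphism from $(0,\ell+\varepsilon)\times\mathcal V$ onto an open set $U$ on which $r=t$. If $M$ is forward complete, the regular points are those outside $\{p\}\cup\operatorname{Cut}(p)$, which are the points near which $r$ is smooth.

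Write $T=\nabla r$, $\langle\cdot,\cdot\rangle=g_T$ and $\gamma(t)=\exp_p(tv)$. Let $H(r)$ be the Hessian of $r$ and $\mathbf S$ the S-curvature. Define
$$s_c''+cs_c=0,\qquad s_c(0)=0,\qquad s_c'(0)=1,\qquad \mathrm{ct}_c=s_c'/s_c .$$
Put $\pi_c=\pi/\sqrt c$ if $c>0$, and $\pi_c=\infty$ otherwise.

**Theorem.** *The following hold at every regular point $q$. The bounds on the flag curvature $K$ and on $\mathrm{Ric}$ are needed only along $\gamma$, with flagpole $T$.*

**(a)** *If $K\le c$ and $r<\pi_c$, then for all $X\in T_qM$,*
$$H(r)(X,X)\ge \mathrm{ct}_c(r)\big(|X|^2-\langle X,T\rangle^2\big).$$
*If $K\ge c$, then $r<\pi_c$ and the opposite inequality holds.*

**(b)** *If $K\le c$ and $r<\pi_c$, then $\Delta r\ge(n-1)\,\mathrm{ct}_c(r)-\mathbf S(T)$.*

**(c)** *If $K\le0$ and $\mathrm{Ric}\le c<0$, then $\Delta r\ge \mathrm{ct}_c(r)+\dfrac{n-2}{r}-\mathbf S(T)$.*

**(d)** *If $\mathrm{Ric}\ge(n-1)c$, then $r<\pi_c$ and $\Delta r\le(n-1)\,\mathrm{ct}_c(r)-\mathbf S(T)$.*

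Bounding $\mathbf S(T)$ by the norm of $\mathbf S$ gives Theorems 4.1, 5.1, 5.2 and 5.3 of Wu and Xin [WX]. Section 4 derives their remaining theorems. Section 5 records the places where their printed statements need a convention or a correction.

### Previous proofs

There are two established routes.

1. **The index form.** Wu and Xin express $H(r)$ as an index form. They quote a Rauch-type estimate for the lower bound in (a). They quote the index lemma for the upper bound and for (d). Their version of (c), due to Ding [D] in the Riemannian case, takes a separate Riccati argument. The index form is still used in recent work [LX, §3].

2. **The Riccati equation.** This is the shortest route I know. One passes to the Riemannian metric $g_{\nabla r}$, as in Shen [S2], Ohta–Sturm [OS] and Ohta [O], or uses the Finsler Riccati equation directly. One then applies a comparison theorem for matrix Riccati equations with singular initial values (Eschenburg [E], Royden [R], Eschenburg–Heintze [EH]). For a constant bound $c$, two different scalar arguments can replace that theorem: one with parallel fields for $K\ge c$, and one with Jacobi fields for $K\le c$.

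### What is new

The new step is Lemma 1, which reduces Hessian comparison *exactly* to a scalar linear equation by differentiating one function twice. It replaces both the Rauch estimate and the index lemma in the first route. In the second route it replaces the matrix comparison theorem, or the pair of one-sided arguments. No estimate is made before the curvature hypothesis is used, so both halves of (a) come from the single identity (7).

I have not found this reduction in the literature. Its nearest relative is the device in [EH], where the mean of two Riccati solutions supplies a matrix integrating factor for their difference. Lemma 1 involves no second solution.

The term $(n-2)/r$ in (c) is absent from [WX]. It makes the bound sharp, with equality along geodesics in the first factor of $\mathbb H^2(c)\times\mathbb R^{n-2}$. For other Riemannian estimates under mixed sectional and Ricci bounds, see [KK].

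The other ingredients are classical: the Riccati equation, Sturm's Wronskian argument, and the trace inequalities used by Bishop [BC] and Ding [D]. They are included below, so the proof quotes no comparison theorem.

## 2. Preliminaries

On $U$ put $T=\partial_t$. The triangle inequality gives $dr\le F$ on each tangent space, with equality at $T$. Differentiating $F-dr$ at its minimum point $T$ gives $dr=g_T(T,\cdot)$. So $T$ is indeed the gradient of $r$.

Let $D$ be the Chern connection with reference vector $T$. We use its defining properties [BCS]. It is torsion-free, and
$$Z\langle X,Y\rangle=\langle D_ZX,Y\rangle+\langle X,D_ZY\rangle+2C(D_ZT,X,Y),\tag{1}$$
where the Cartan tensor $C$ vanishes if any argument is $T$.

Write $'=D_T$. The integral curves of $T$ are geodesics, so $T'=0$. Hence $\langle X,Y\rangle'=\langle X',Y\rangle+\langle X,Y'\rangle$.

The quantities in the Theorem are defined as follows.

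- The Hessian is $H(r)(X,Y)=XYr-(D_XY)r$. It is symmetric because $D$ is torsion-free.
- The curvature operator is $RX=D_XD_TT-D_TD_XT-D_{[X,T]}T$. For $X\perp T$ we have $\langle RX,X\rangle=K(T;X)|X|^2$, and $\mathrm{Ric}=\operatorname{tr}R$.
- The distortion $\tau$ is given by $d\mu=e^{-\tau(T)}dV$, where $dV$ is the volume form of $g_T$. The S-curvature is $\mathbf S(T)=(\tau(T))'$.
- The Laplacian is given by $\mathcal L_T\,d\mu=(\Delta r)\,d\mu$.

Put $AX=D_XT$. By (1),
$$H(r)(X,Y)=X\langle T,Y\rangle-\langle T,D_XY\rangle=\langle AX,Y\rangle .$$
Thus $A$ is symmetric and $AT=0$. We regard $A$ as an operator on $T^\perp$, which is a parallel bundle along $\gamma$. It has three standard properties:
$$A'+A^2=-R,\tag{2}$$
$$A=t^{-1}I+O(1)\quad\text{as }t\to0,\tag{3}$$
$$\Delta r=\operatorname{tr}A-\mathbf S(T).\tag{4}$$

*Proof of (2).* Since $T'=0$ and $[X,T]=AX-X'$, the definition of $R$ reads
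$$RX=-(AX)'-A(AX-X')=-A'X-A^2X.$$

*Proof of (3).* In a chart at $p$, the map $\exp_p(tw)=p+tw+O(t^2)$ is smooth in $(t,w)$ up to $t=0$, because the geodesic flow is smooth on $TM\setminus0$. So the angular coordinate fields along $\gamma$ have the form $tZ_1,\dots,tZ_{n-1}$, where the $Z_i$ form a smooth frame of $\dot\gamma^\perp$ on the closed interval $[0,\ell]$. Coordinate fields commute with $T$, so $A(tZ_i)=(tZ_i)'$. Thus $(A-t^{-1}I)Z_i=Z_i'$, which is bounded.

*Proof of (4).* From $[X,T]=AX-X'$ we get $(\mathcal L_Tg_T)(X,Y)=2\langle AX,Y\rangle$. Hence $\mathcal L_T\,dV=(\operatorname{tr}A)\,dV$. Now apply $\mathcal L_T$ to $d\mu=e^{-\tau(T)}dV$. ∎

## 3. Proof of the Theorem

**Lemma 1.** *Let $Y\perp T$ be a nonzero solution of $Y'=\frac12AY$ along $\gamma$, and put $f=|Y|^2$. Then*
$$f'=H(r)(Y,Y),\qquad f''+K(T;Y)\,f=0.\tag{5}$$

*Proof.* We have $f'=2\langle Y',Y\rangle=\langle AY,Y\rangle$. By the symmetry of $A$ and (2),
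$$f''=\langle A'Y,Y\rangle+2\langle AY,Y'\rangle=\langle(A'+A^2)Y,Y\rangle=-K(T;Y)f.\qquad∎$$

**Lemma 2 (Sturm).** *Let $f>0$ be smooth on $(0,\ell]$, with $f'/f=1/t+O(1)$ as $t\to0$.*

- *If $f''+cf\ge0$ and $\ell<\pi_c$, then $f'(\ell)\ge\mathrm{ct}_c(\ell)f(\ell)$.*
- *If $f''+cf\le0$, then $\ell<\pi_c$ and $f'(\ell)\le\mathrm{ct}_c(\ell)f(\ell)$.*

*Proof.* Since $\log(f/t)$ has bounded derivative, $f=O(t)$ and $f'=O(1)$. So the Wronskian $s_cf'-s_c'f$ tends to $0$ as $t\to0$. Integrating its derivative gives
$$(s_cf'-s_c'f)(t)=\int_0^t s_c\,(f''+cf).\tag{6}$$
Both inequalities follow when $\ell<\pi_c$, since $s_c>0$ on $(0,\pi_c)$. If $f''+cf\le0$ and $\ell\ge\pi_c$, then (6) at $t=\pi_c$ gives $f(\pi_c)\le0$, a contradiction. ∎

**Proof of (a).** Since $H(r)(T,\cdot)=0$, we may assume $0\ne X\perp T$. Solve the linear equation $Y'=\frac12AY$ in $T^\perp$ on $(0,\ell]$ with $Y(\ell)=X$. By uniqueness $Y$ never vanishes, so $f=|Y|^2>0$. By (5) and (3),
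$$f(\ell)=|X|^2,\qquad f'(\ell)=H(r)(X,X),\qquad \frac{f'}f=\frac1t+O(1),\qquad f''+cf=(c-K)f.$$
Lemma 2 gives both assertions. Explicitly, for $\ell<\pi_c$ and with no curvature assumption, (6) reads
$$H(r)(X,X)-\mathrm{ct}_c(\ell)|X|^2=\frac1{s_c(\ell)}\int_0^\ell\big(c-K(T;Y)\big)\,s_c\,|Y|^2\,dt.\tag{7}$$

**Proof of (b).** Take the trace in (a) and use (4).

For (c) and (d) we apply Lemma 2 to $f(t)=\exp\int_\ell^tu$ for a suitable function $u$. Then $f'/f=u$ and $f''/f=u'+u^2$. In both cases $u=1/t+O(1)$ by (3).

**Proof of (c).** By (a), $B=A-t^{-1}I$ is positive semidefinite along $\gamma$, so $\operatorname{tr}(B^2)\le(\operatorname{tr}B)^2$. Take
$$u=\operatorname{tr}A-\frac{n-2}t=\frac1t+\operatorname{tr}B.$$
Equation (2) says $B'+2B/t+B^2=-R$. Its trace gives
$$u'+u^2=-\mathrm{Ric}+(\operatorname{tr}B)^2-\operatorname{tr}(B^2)\ge-c.$$
Hence $u(\ell)\ge\mathrm{ct}_c(\ell)$, and (4) gives (c).

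**Proof of (d).** Take $u=\operatorname{tr}A/(n-1)$. By Cauchy–Schwarz, $\operatorname{tr}(A^2)\ge(n-1)u^2$. So the trace of (2) gives
$$u'+u^2\le-\frac{\mathrm{Ric}}{n-1}\le-c.$$
Hence $\ell<\pi_c$ and $u(\ell)\le\mathrm{ct}_c(\ell)$, and (4) gives (d). ∎

**Remark (why one half).** If $Y'=\theta AY$, then
$$\langle AY,Y\rangle'=-\langle RY,Y\rangle+(2\theta-1)|AY|^2.$$
Parallel fields ($\theta=0$) and Jacobi fields ($\theta=1$) leave quadratic terms of opposite signs. This is why each classical choice proves only one half of (a). For $\theta=\frac12$ the term vanishes.

## 4. The remaining theorems of Wu and Xin

These follow by standard arguments, included for completeness.

Let $M$ be forward complete. Let $B_\rho=\{r<\rho\}$, and let $i_p$ be the injectivity radius at $p$. Like [WX], we use two background facts [BCS, S2]:

- The cut locus of $p$ has measure zero.
- If $M$ is simply connected and $K\le0$, then $i_p=\infty$ (Cartan–Hadamard).

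In polar coordinates write $d\mu=\sigma(t,w)\,dt\,dw$, and set $\sigma=0$ from the cut point onward. Then $\sigma=O(t^{n-1})$ as $t\to0$. Before the cut point, the definition of $\Delta r$ gives
$$\partial_t\log\sigma=\Delta r.\tag{8}$$
Bounds on $\mathbf S$ below refer to unit vectors, and $\omega_n$ is the volume of the Euclidean unit ball.

**Corollary 1** ([WX, Theorems 6.1–6.3]; part 3 is due to Shen [S1]). *Put $Q(\rho)=\mu(B_\rho)\big/\int_0^\rho m(t)\,dt$, with $m$ as follows.*

1. *Suppose $K\le c$ and $\mathbf S\le\Lambda$. For $m=e^{-\Lambda t}s_c^{n-1}$, the ratio $Q$ is nondecreasing for $\rho\le\min(i_p,\pi_c)$.*
2. *Suppose $M$ is simply connected, $K\le0$, $\mathrm{Ric}\le c<0$ and $\mathbf S\le\Lambda$. For $m=e^{-\Lambda t}t^{n-2}s_c$, and also for $m=e^{-\Lambda t}s_c$, the ratio $Q$ is nondecreasing.*
3. *Suppose $\mathrm{Ric}\ge(n-1)c$ and $\mathbf S\ge-\Lambda$. For $m=e^{\Lambda t}s_c^{n-1}$, taken as zero beyond $\pi_c$, the ratio $Q$ is nonincreasing.*

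*For the Busemann–Hausdorff measure, $Q\ge n\omega_n$ in part 1 and for the first $m$ in part 2, and $Q\le n\omega_n$ in part 3.*

*Proof.* By (8) and the Theorem, $\sigma/m$ is monotone in $t$ in the stated direction. In part 3, extending $\sigma$ by zero preserves this, and $Q$ is constant beyond $\pi_c$. Now $Q(\rho)$ is the mean over $(0,\rho)$, with weight $m$, of the monotone function $\int_{I_p}(\sigma/m)\,dw$. So $Q$ is monotone in the same direction.

For the Busemann–Hausdorff measure, $\mu(B_\rho)\sim\omega_n\rho^n$ as $\rho\to0$, because $\exp_p$ is $C^1$ with differential the identity at $0$. Thus $Q(0+)=n\omega_n$ whenever $m\sim t^{n-1}$. ∎

Let $\lambda=\sup_{X\neq0} F(-X)/F(X)$ be the reversibility, and let
$$\lambda_1(\Omega)=\inf_{0\ne\varphi\in C_0^\infty(\Omega)}\frac{\int F^*(d\varphi)^2\,d\mu}{\int\varphi^2\,d\mu}.$$

**Corollary 2** ([WX, Theorems 7.3–7.5], after McKean [Mc]). *Suppose $\lambda<\infty$ and $\mathbf S\le\Lambda$ on $\Omega$. Then $\lambda_1(\Omega)\ge\kappa^2/(4\lambda^2)$ in each case below, provided $\kappa>0$. Here $a>0$.*

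1. *$\Omega=B_\rho$ with $\rho<\min(i_p,\pi_c)$, $K\le c$, and $\kappa=(n-1)\mathrm{ct}_c(\rho)-\Lambda$.*
2. *$\Omega=M$ is simply connected, $K\le-a^2$, and $\kappa=(n-1)a-\Lambda$.*
3. *$\Omega=M$ is simply connected, $K\le0$, $\mathrm{Ric}\le-a^2$, and $\kappa=a-\Lambda$.*

*Proof.* The function $\mathrm{ct}_c$ is decreasing, and $\mathrm{ct}_{-a^2}>a$. So (8) and the Theorem give $\partial_t\sigma\ge\kappa\sigma$ on $\Omega\setminus\{p\}$. Also $|\partial_t\varphi|\le\lambda F^*(d\varphi)$, since $F(\pm T)\le\lambda$.

Integrate by parts along each ray. There are no boundary terms, because $\sigma(0,w)=0$ and $\varphi$ has compact support. We get
$$\kappa\int\varphi^2d\mu\le\iint\varphi^2\,\partial_t\sigma\,dt\,dw=-2\int\varphi\,\partial_t\varphi\,d\mu\le2\lambda\|\varphi\|_2\,\|F^*(d\varphi)\|_2.\qquad∎$$

Part 1 uses only polar coordinates on $B_\rho$, so it does not need completeness.

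**Corollary 3** ([WX, Theorem 8.2], after Milnor [Mi]). *If $M$ is compact, $K\le0$ and $\mathrm{Ric}\le-a^2$ with $a>0$, then $\pi_1(M)$ has exponential growth.*

Each of the two alternative hypotheses in [WX] implies this one. Their additional condition on $\mathbf S$ is unnecessary; I do not claim this observation as new.

*Proof.* On the universal cover, (4), (8) and (c) give $\partial_t\log(e^{\tau(T)}\sigma)=\operatorname{tr}A\ge a$. Since $M$ is compact, $\tau$ is bounded. Hence $\mu(B_\rho)$ grows at least exponentially. So does the measure of balls for the distance $d$ of any Riemannian metric lifted from $M$, since $d$ is comparable to $d_F$.

We finish with Milnor's count. Let $\delta$ be the diameter of $M$ in that Riemannian metric, and let $\Sigma$ be the finite set of deck transformations $h$ with $d(p,hp)\le2\delta+1$. If $d(p,x)\le k$, choose points $p=x_0,\dots,x_k=x$ with steps of length at most $1$. Choose deck transformations $h_j$ with $d(x_j,h_jp)\le\delta$ and $h_0=1$. Then $h_{j-1}^{-1}h_j\in\Sigma$, so $h_k\in\Sigma^k$.

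It follows that $\Sigma$ generates $\pi_1(M)$, and that $|\Sigma^k|$ translates of the closed $\delta$-ball about $p$ cover the $k$-ball. Therefore $|\Sigma^k|$ grows exponentially. ∎

## 5. Conventions and corrections

Apart from the improvements already noted, our statements differ from the arXiv text of [WX] in the following ways.

1. **Regular points.** On an incomplete manifold, we read "whenever $r$ is smooth" as "at regular points". The proofs in [WX] also use the minimizing geodesics from $p$, and the statements fail without them. In a slit Euclidean plane, behind the tip $z$ of the slit, $r(x)=|z-p|+|x-z|$ is smooth but $\Delta r>1/r$.

2. **The range of $r$.** Under $K\le c$ with $c>0$, the restriction $r<\pi_c$ appears in their Lemma 2.1 and is implicit afterwards. Euclidean space shows that it is necessary.

3. **The norm of $\mathbf S$.** They define $\|\mathbf S\|=\sup\mathbf S/F$. This suffices for the lower bounds on $\Delta r$. Their Theorems 5.3 and 6.3 use $-\mathbf S(T)\le\|\mathbf S\|$, so there it must be read as $\sup|\mathbf S|/F$.

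4. **Normalization.** The absolute volume bounds use $s_c'(0)=1$. Their formula (4.2) omits the factor $|c|^{-1/2}$.

5. **The last inequality of their Theorem 6.2.** It bounds $\mu(B_\rho)$ below by a positive multiple of $\int_0^\rho e^{-\Lambda t}s_c\,dt$. This is false for $n\ge3$ and small $\rho$, where the two sides have orders $\rho^n$ and $\rho^2$. Corollary 1 proves their monotonicity statement and, using the extra term in (c), the corrected bound
$$\mu(B_\rho)\ge n\omega_n\int_0^\rho e^{-\Lambda t}\,t^{n-2}s_c(t)\,dt .$$
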